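\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\defined}{\coloneqq}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\tp}{\operatorname{\mathsf{type}}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Hiding pebbles by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Douéneau-Tabot proved that a function from words to $\Nat$, given by a $k$-pebble transducer, can be computed by a blind transducer exactly when it satisfies a pumping condition called $k$-repetitiveness. He also showed that this condition is decidable and that the blind transducer can be built.

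We give a short proof of the whole theorem, with no induction on $k$. Repetitiveness forces some groups in the syntactic algebra of the function to be abelian. As a result the function only depends on how many times each cycle of a finite graph is used, and a blind transducer can work with these numbers. The proof also shows that $2$-repetitiveness suffices, whatever the number of pebbles.
\end{abstract}

\section{Introduction}

A two-way transducer is a finite automaton which moves back and forth on a word and writes an output along the way. Deterministic machines of this kind define the \emph{regular functions}, which can also be described in monadic second-order logic (MSO)~\cite{EH01}. Throughout this paper the output alphabet has a single letter, so that outputs are natural numbers.

\paragraph*{Nesting with and without pebbles.}
Outputs of polynomial size are obtained by letting a transducer call other transducers on the same input. In a \emph{pebble transducer}, the callee sees the position of the caller. In a \emph{blind transducer}, it does not. The two models define the \emph{polyregular}~\cite{Boj18} and the \emph{polyblind}~\cite{NNP21} functions. For instance, the number of $a$ times the number of $b$ is polyblind, whereas the number of factors in $a^+b^+$ is only polyregular.

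\paragraph*{The membership problem.}
Douéneau-Tabot showed how to decide whether a polyregular function is polyblind, first for two nested machines~\cite{Dou21} and then in general~\cite{Dou22}. The answer is positive if and only if the function is \emph{repetitive} (Theorem~\ref{theo:main} below).

The proof in~\cite{Dou22} is an induction on the number of pebbles. Repetitiveness is first turned into a property of machines, named permutability. A transducer then computes a factorization forest of the input, whose tuples of nodes are split into dependent and independent ones. The independent tuples are sorted by ``architecture'' and counted by a blind transducer, up to a nonnegative error of lower growth. Finally, a pebble minimization theorem makes the induction hypothesis applicable to what remains. The result is revisited in the thesis~\cite{Dou23}, along the same lines as far as we recall, and we know of no other proof.

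\paragraph*{A direct proof.}
We use none of these intermediate notions, and neither pebble minimization nor closure under composition. The difficult implication is cut into two statements about a polyregular function $f$.
\begin{enumerate}
\item \emph{If $f$ is $2$-repetitive, then $f(w)$ only depends on the values of finitely many regular functions at $w$.} We do not have to say how it depends on them, so we are free to use subtractions and inverses. The statement then comes down to reordering a product in an abelian group.
\item \emph{If $f(w)$ only depends on such values, then $f$ is polyblind.} Indeed, the cycles of $w$ can be gathered into a bounded number of powers without changing these values. On the resulting word, $f$ is a polynomial with coefficients in $\Nat$.
\end{enumerate}
The two steps build a blind transducer in all cases, and this transducer is correct if any is. Decidability thus reduces to one equivalence test. That $2$-repetitiveness is enough is a strengthening of the statement of~\cite{Dou22}.

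\paragraph*{Relationship with earlier techniques.}
Besides the usual translations between automata, monoids and MSO, we rely on two classical results: the existence of factorization forests of bounded height~\cite{Sim90}, and the decidability of equivalence for weighted automata~\cite{BR11}. Forests were brought to this problem in~\cite{Dou21}; we only use them as an induction principle on regular expressions, in the manner of~\cite{Boj09}. Lemma~\ref{lem:blind} and the argument for the easy implication (Proposition~\ref{prop:easy}) come from~\cite{Dou22}, and are proved again here. Counting by shapes (Lemma~\ref{lem:positive}) is also done in~\cite{Dou22}, and the polynomials obtained by pumping are studied in~\cite{CDL23,Lop25}. Removing cycles is the usual way to prove Parikh's theorem~\cite{Par66}. Syntactic algebras are due to Reutenauer~\cite{Reu80}, and the link between polynomial growth and nilpotency goes back to Schützenberger~\cite{Sch62} (see~\cite[Chapter~9]{BR11}).

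\paragraph*{Outline.}
Section~\ref{sec:prelim} recalls the models. Section~\ref{sec:membership} states the theorem, proves its easy implication, and reduces the rest to the two steps above. The second step is carried out in Section~\ref{sec:blind}, and the first one in Section~\ref{sec:tuples}.

\section{Preliminaries}
\label{sec:prelim}

We fix a finite alphabet $A$. We write $\varepsilon$ for the empty word and $\ind{L}$ for the indicator function of a language $L$. An element $e$ of a monoid is \emph{idempotent} if $ee=e$.

\paragraph*{Pebble and blind transducers.}
A \emph{two-way transducer} is a deterministic two-way automaton whose transitions output natural numbers, which are added along the run. The functions $A^*\to\Nat$ obtained in this way are called \emph{regular}. A \emph{regular tuple} is a map $A^*\to\Nat^d$ whose components are regular.

Both $1$-pebble and $1$-blind transducers are two-way transducers. For $k\ge2$, each transition of a \emph{$k$-pebble transducer} outputs the value returned by a $(k{-}1)$-pebble transducer, run on the input with the current position marked. A \emph{$k$-blind transducer} calls $(k{-}1)$-blind transducers on the unmarked input instead. A function is \emph{polyblind} if some $k$-blind transducer computes it. See~\cite{Dou21} for formal definitions (with $k$ shifted by one). Since two-way automata recognize regular languages, we may assume that all machines accept all inputs. We allow outputs on the endmarkers, which only matters for the image of $\varepsilon$.

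\paragraph*{Types.}
Let $\mu:A^*\to M$ be a morphism into a finite monoid. If $w=v_0a_1v_1\cdots a_jv_j$ and $I$ is the set of positions of the displayed letters $a_1,\dots,a_j$, we let
\[
\tp_\mu(w,I)\defined(\mu(v_0),a_1,\mu(v_1),\dots,a_j,\mu(v_j)).
\]
The type of a position $i$ is that of $\{i\}$. For an MSO formula $\varphi$ whose free variables are first-order, $\#\varphi(w)$ is the number of tuples of positions of $w$ which satisfy $\varphi$. The following translations are standard.

\begin{proposition}\label{prop:types}
Let $k\ge1$ and $f:A^*\to\Nat$. Each condition below effectively implies the next one, and for $k=1$ they are effectively equivalent:
\begin{enumerate}
\item $f$ is computed by a $k$-pebble transducer;
\item $f$ is a finite sum of functions $\#\varphi$, where each $\varphi$ has at most $k$ free variables;
\item for some morphism $\mu$ onto a finite monoid and some map $\lambda$ from types to $\Nat$,
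\begin{equation}\label{eq:types}
f(w)=\sum_{|I|\le k}\lambda(\tp_\mu(w,I))\qquad\text{for all }w\in A^*.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
An accepting two-way run never repeats a configuration, and MSO can express that it visits a given position in a given state. Thus $f(w)$ is a sum over the reachable stacks of $k$ configurations. Once the submachines, the states and the symbols read are fixed, the output is a constant and the possible positions are described by a formula. This gives item~2.

For each $\varphi$ and each $n\le k^k$, consider the words with a set $I$ of marked positions such that exactly $n$ tuples satisfying $\varphi$ have $I$ as their set of entries. They form a regular language~\cite{Buc60}. Item~3 follows by restricting to $A^*$ a morphism which recognizes all these languages. For $k=1$, Equation~\eqref{eq:types} describes a bimachine (plus a term depending on $\mu(w)$), which a two-way transducer can simulate~\cite{EH01}, \cite[Section~3]{Dou21}.
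\end{proof}

In particular, regular functions include the constants and the indicators of regular languages, and they are closed under sums and under products by such indicators. We use two more effective properties of a regular function $r$.
\begin{enumerate}
\item[(R1)] For $p\ge1$, the conditions $r(w)\ge p$ and $r(w)\bmod p=s$ define regular languages, and $\max(0,\lfloor r/p\rfloor-1)$ is regular. Indeed, a transducer can count its own output up to $p$ and modulo $p$.
\item[(R2)] If an MSO formula selects pairwise disjoint nonempty factors in each word, then the sum of $r$ over these factors is regular. To see it, relativize the formulas of $r$ to the factors, a sentence being counted at the first position of the factor.
\end{enumerate}

\begin{lemma}\label{lem:blind}
The functions computed by $k$-blind transducers are effectively the functions $P\circ\Phi$, where $\Phi$ is a regular tuple and $P$ is a polynomial of degree at most $k$ with coefficients in $\Nat$.
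\end{lemma}

\begin{proof}
For $k=1$ this is closure under sums. For $k\ge2$, a $k$-blind transducer computes $\sum_h r_h\cdot h$, where $h$ ranges over the functions of its submachines and the regular function $r_h$ counts the calls to $h$. Conversely, such a sum is computed by running the transducers of the $r_h$ in turn, and replacing each output $n$ by a call to a machine for $n\cdot h$. We conclude by induction.
\end{proof}

\section{Polyblind functions among polyregular functions}
\label{sec:membership}

A function is repetitive if iterations of a factor can be transferred between two places which have the same surroundings.

\begin{definition}[Repetitive function~\cite{Dou22}]\label{def:rep}
Let $\ell\ge1$. A function $f:A^*\to\Nat$ is \emph{$\ell$-repetitive} if some $\eta\ge1$ has the following property. Take any words $\alpha,\beta,\alpha_0,\dots,\alpha_\ell,u_1,\dots,u_\ell$ and any positive multiple $\omega$ of $\eta$. Put $W(X)\defined\alpha_0\prod_{i=1}^{\ell}u_i^{\omega X_i}\alpha_i$ and $w\defined W(1,\dots,1)$. Then, for $X,Y\in\{3,4,\dots\}^\ell$, the value of $f$ on
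\begin{equation}\label{eq:rep}
\alpha\,w^{2\omega-1}\,W(X)\,w^{\omega-1}\,W(Y)\,w^{\omega}\,\beta
\end{equation}
only depends on $X+Y$.
\end{definition}

\begin{example}\label{ex:ab}
Let $f:\{a,b\}^*\to\Nat$ count the occurrences of factors in $a^+b^+$, which a $2$-pebble transducer can do. With $u_1=a$, $u_2=b$ and all the other words empty, its value on~\eqref{eq:rep} is $\omega^2(X_1X_2+Y_1Y_2+4\omega-2)$. Hence $f$ is not $2$-repetitive.
\end{example}

Our goal is the following result.

\begin{theorem}[Douéneau-Tabot~\cite{Dou22}]\label{theo:main}
For $k\ge1$, a function $f:A^*\to\Nat$ given by a $k$-pebble transducer is polyblind if and only if it is $k$-repetitive. There is an algorithm which decides whether this holds, and returns a blind transducer for $f$ when it does.
\end{theorem}

We prove a more precise statement. Say that a regular tuple $\Phi$ \emph{determines} $f$ if $\Phi(w)=\Phi(w')$ implies $f(w)=f(w')$.

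\begin{theorem}\label{theo:precise}
Let $k\ge1$. For $f:A^*\to\Nat$ given by a $k$-pebble transducer, the conditions below are equivalent:
\begin{enumerate}
\item\label{it:kblind} $f$ is computed by a $k$-blind transducer;
\item\label{it:blind} $f$ is polyblind;
\item\label{it:det} $f$ is determined by a regular tuple;
\item\label{it:all} $f$ is $\ell$-repetitive for all $\ell\ge1$;
\item\label{it:two} $f$ is $2$-repetitive.
\end{enumerate}
They are decidable, and the transducer of item~\ref{it:kblind} can be built when they hold.
\end{theorem}

Theorem~\ref{theo:main} follows. For $k\ge2$, a $k$-repetitive function is $2$-repetitive (take $u_i=\alpha_i=\varepsilon$ for $i>2$). For $k=1$, item~\ref{it:kblind} always holds, so $f$ is both polyblind and $1$-repetitive.

\begin{proof}[Proof of Theorem~\ref{theo:precise}]
The implications $\ref{it:kblind}\Rightarrow\ref{it:blind}$ and $\ref{it:all}\Rightarrow\ref{it:two}$ are trivial. Lemma~\ref{lem:blind} gives $\ref{it:blind}\Rightarrow\ref{it:det}$, and Proposition~\ref{prop:easy} below gives $\ref{it:det}\Rightarrow\ref{it:all}$.

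Proposition~\ref{prop:tuple} builds a regular tuple $\Phi$, which determines $f$ if $f$ is $2$-repetitive. From $\Phi$, Proposition~\ref{prop:blind} builds a $k$-blind transducer, whose function $g$ equals $f$ if $\Phi$ determines $f$. Thus item~\ref{it:two} implies $f=g$, which implies item~\ref{it:kblind}.

Both constructions can be run on any $f$, so it remains to test whether $f=g$. A function of the form~\eqref{eq:types} is computed by a weighted automaton which guesses $I$, maintains its type, and takes $\lambda$ as final weight. This applies to $f$ and $g$, and equivalence of weighted automata over $\Rat$ is decidable~\cite[Chapter~2]{BR11}.
\end{proof}

\begin{proposition}\label{prop:easy}
A function determined by a regular tuple $\Phi$ is $\ell$-repetitive for all $\ell\ge1$.
\end{proposition}

\begin{proof}
Write the components of $\Phi$ in the form~\eqref{eq:types}, with $k=1$ and a common morphism $\nu$. Choose $\eta$ such that $\nu(u)^\eta$ is idempotent for all $u\in A^*$.

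Incrementing $X_i$ in the word~\eqref{eq:rep} amounts to inserting a copy of $u_i^\omega$ between two existing copies. This changes neither the image of the word under $\nu$ nor the types of the old positions. Let $y\defined\alpha_0u_1^\omega\cdots\alpha_{i-1}u_i^\omega$ and $y'\defined u_i^\omega\alpha_i\cdots u_\ell^\omega\alpha_\ell$. The words to the left and to the right of the new copy have images $\nu(\alpha w^{2\omega-1}y)$ and $\nu(y'w^{2\omega}\beta)$. If we increment $Y_i$ instead, they have images $\nu(\alpha w^{3\omega-1}y)$ and $\nu(y'w^{\omega}\beta)$, which are the same since $\nu(w)^\omega$ is idempotent. Both increments therefore add the same constant vector to $\Phi$. So the value of $\Phi$ on~\eqref{eq:rep} only depends on $X+Y$.
\end{proof}

\begin{remark}
One cannot replace $2$ by $1$ in item~\ref{it:two}, because the function $f$ of Example~\ref{ex:ab} is $1$-repetitive with $\eta=5$. If $w$ does not contain both letters, the word~\eqref{eq:rep} itself only depends on $X+Y$. Otherwise $w^2=pq$, where $p$ ends with $b$ and $q$ starts with $a$. As $f(vbav')=f(vb)+f(av')$, the value on~\eqref{eq:rep} is a constant plus $h(X)+h(Y)$, where $h(X)\defined f(qW(X)p)$. Finally, $h$ is affine for $X\ge3$: by the same additivity if $u_1$ contains both letters, and otherwise because $X$ affects the length of at most one block of equal letters.
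\end{remark}

\section{From regular tuples to blind transducers}
\label{sec:blind}

For the rest of the proof we fix $k\ge1$ and a function $f$ of the form~\eqref{eq:types}, with its surjective morphism $\mu:A^*\to M$. This section establishes the following statement.

\begin{proposition}\label{prop:blind}
Given $f$ and a regular tuple $\Phi$, one can build a $k$-blind transducer, which computes $f$ if $\Phi$ determines $f$.
\end{proposition}

We shall evaluate $f$ on words which consist of a bounded number of powers.

\begin{definition}[Pattern]
Let $c\defined(k+1)!$. A \emph{pattern} is a map $W:\Nat^d\to A^*$, with $d\ge0$, of the form
\[
W(X)=\alpha_0\prod_{i=1}^d u_i^{c(X_i+1)}\alpha_i,
\]
where every $\mu(u_i)$ is idempotent. Its \emph{image} is $\mu(W(X))$, which does not depend on $X$.
\end{definition}

\subsection{Words can be rearranged into patterns}

\begin{lemma}\label{lem:cycles}
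Given a regular tuple $\Phi$, one can build a finite partition of $A^*$ into regular languages $C_t$, together with patterns $W_t$ and regular tuples $\Psi_t$, such that
\[
\Phi\big(W_t(\Psi_t(w))\big)=\Phi(w)\qquad\text{for all }w\in C_t.
\]
\end{lemma}

\begin{proof}
Write the components of $\Phi$ as sums over sets of at most one position, as in~\eqref{eq:types}, with a common morphism $\nu:A^*\to N$. Consider the graph on $Q\defined N\times N$ which has, for each $(m,a,n)\in N\times A\times N$, an edge labelled by $a$ from $(m,\nu(a)n)$ to $(m\nu(a),n)$. A word $w$ labels exactly one path from $\{1\}\times N$ to $N\times\{1\}$. This path ends in $(\nu(w),1)$, and its edges are the types of the positions of $w$. Hence $\Phi(w)$ only depends on its endpoints and on its multiset of edges.

Along any path $q_0,q_1,\dots$, the pairs $(q_i,\{q_0,\dots,q_i\})$ take at most $|Q|^2$ values, since the sets form a chain. A path with $|Q|^2$ edges thus repeats a pair. So it contains a nonempty cycle whose removal preserves the set of visited vertices.

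Now copy the path of $w$ into a buffer, edge by edge, and remove the first such cycle whenever the buffer holds $|Q|^2$ edges. Let $\pi(w)$ be the path left at the end, and let $r_\gamma(w)$ be the number of removals of the cycle $\gamma$. This process is a finite automaton reading the types of the positions of $w$, so its run is MSO-definable. Therefore $\pi$ takes finitely many values, each on a regular language, and the finitely many functions $r_\gamma$ are regular.

Every removed cycle $\gamma$ starts at a vertex which still occurs in $\pi(w)$. Insert $\gamma^{r_\gamma(w)}$ at the first occurrence of this vertex in $\pi(w)$, taking the cycles in a fixed order. We get a path with the same endpoints and the same multiset of edges as the path of $w$. Its label $w'$ thus satisfies $\Phi(w')=\Phi(w)$.

It remains to read $w'$ as the value of a pattern. Choose $\iota\ge1$ such that $m^\iota$ is idempotent for all $m\in M$, and let $p\defined c\iota$. Partition $A^*$ according to $\pi(w)$, to the residues $s_\gamma\defined r_\gamma(w)\bmod p$, and to the set of cycles $\gamma$ such that $r_\gamma(w)\ge p$. Let $v$ be the label of $\gamma$. On a given class, $v^{r_\gamma(w)}$ is either the constant word $v^{s_\gamma}$, or the word $v^{s_\gamma}(v^\iota)^{c(X_\gamma+1)}$ with $X_\gamma\defined\lfloor r_\gamma(w)/p\rfloor-1$. By~(R1), the classes are regular and the $X_\gamma$ are given by regular functions.
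\end{proof}

\subsection{Patterns give polynomials with natural coefficients}

\begin{lemma}\label{lem:positive}
For every pattern $W$, the map $f\circ W$ is a polynomial of degree at most $k$ with coefficients in $\Nat$.
\end{lemma}

\begin{proof}
Let $n_i\defined c(X_i+1)$, and mark a set $I$ of at most $k$ positions in $W(X)$. In each block $u_i^{n_i}$, call \emph{gap} a maximal nonempty sequence of unmarked copies of $u_i$. The \emph{shape} of $I$ is obtained by forgetting the lengths of the gaps. There are finitely many shapes as $X$ and $I$ vary. Since the $\mu(u_i)$ are idempotent, the shape of $I$ determines its type. By~\eqref{eq:types}, it is thus enough to count the sets of a given shape.

Suppose that the shape has $\ell_i$ marked copies and $b_i+1$ gaps in its $i$-th block. We have $\sum_i\ell_i\le k<n_i$, hence $0\le b_i\le\ell_i$. Choosing $I$ means writing each $n_i-\ell_i$ as an ordered sum of $b_i+1$ positive integers. The number of choices is the product over $i$ of
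\[
\binom{n_i-\ell_i-1}{b_i}=\frac{1}{b_i!}\prod_{j=1}^{b_i}\big(cX_i+c-\ell_i-j\big).
\]
This polynomial in $X_i$ has nonnegative coefficients because $c\ge2k$. Its constant coefficient is the integer $\binom{c-\ell_i-1}{b_i}$, and the other ones are integers because $b_i!$ divides $c$. The product over $i$ has degree $\sum_ib_i\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blind}]
Apply Lemma~\ref{lem:cycles} to $\Phi$, compute the polynomials $f\circ W_t$ of Lemma~\ref{lem:positive} by interpolation, and let
\[
g\defined\sum_t\ind{C_t}\cdot\big((f\circ W_t)\circ\Psi_t\big).
\]
In each monomial, $\ind{C_t}$ can be absorbed into a regular factor (or into the constant). Lemma~\ref{lem:blind} then provides a $k$-blind transducer for $g$. If $\Phi$ determines $f$, then $g(w)=f(W_t(\Psi_t(w)))=f(w)$ for all $w\in C_t$.
\end{proof}

\section{From repetitive functions to regular tuples}
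\label{sec:tuples}

The only missing piece is the following statement.

\begin{proposition}\label{prop:tuple}
Given $\mu$ and $k$, one can build a regular tuple, which determines $f$ if $f$ is $2$-repetitive.
\end{proposition}

Thanks to factorization forests, the main task is to handle a long product of words which have the same idempotent image. We express it as a product in a group (Subsection~\ref{ssec:groups}), and show that the factors commute (Subsection~\ref{ssec:abelian}). They can then be counted by regular functions (Subsection~\ref{ssec:forests}).

\subsection{Syntactic algebra}

Extend $f$ linearly to the algebra $\Rat\langle A\rangle$ of finite linear combinations of words. The \emph{syntactic algebra} $R$ is the quotient of $\Rat\langle A\rangle$ by the two-sided ideal of those $P$ such that $f(\alpha P\beta)=0$ for all $\alpha,\beta\in A^*$. We regard words as elements of $R$, and write $\equiv$ for equality in $R$. For two words, $w\equiv w'$ thus means that $f(\alpha w\beta)=f(\alpha w'\beta)$ for all $\alpha,\beta$.

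Let $J\subseteq R$ be the linear span of the differences $u-v$ of words such that $\mu(u)=\mu(v)$. It is a two-sided ideal. It is nilpotent, because $k$ positions cannot meet $k+1$ disjoint factors.

\begin{lemma}\label{lem:nilpotent}
Every product of $k+1$ elements of $J$ is zero.
\end{lemma}

\begin{proof}
Let $\mu(u_i)=\mu(v_i)$ for $0\le i\le k$, and expand $f(\alpha(u_0-v_0)\cdots(u_k-v_k)\beta)$ using~\eqref{eq:types}. A term consists of a choice between $u_i$ and $v_i$ for each $i$, and of at most $k$ marked positions in the resulting word. Some chosen factor has no mark. Switch the first such factor from $u_i$ to $v_i$, or conversely. This is an involution on the terms, which preserves the type and reverses the sign. So the sum is zero.
\end{proof}

A map $\Nat^d\to R$ is \emph{polynomial} if it is given by a polynomial in $d$ commuting variables with coefficients in $R$. Such maps are closed under sums and products. If two of them agree on a product of $d$ infinite sets, then they agree everywhere (take coordinates in a basis of $R$).

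If $\mu(u)$ is idempotent, then $u^2-u\in J$, and Lemma~\ref{lem:nilpotent} gives
\begin{equation}\label{eq:idem}
u^{k+1}(u-1)^{k+1}\equiv0.
\end{equation}
By the binomial formula, $u^{k+1+n}\equiv u^{k+1}\sum_{i=0}^k\binom{n}{i}(u-1)^i$ for all $n\ge0$. Since $c\ge k+1$, \emph{every pattern is a polynomial map}.

\subsection{Idempotents give groups}
\label{ssec:groups}

Fix an idempotent $e\in M$. We lift it to $R$ in the classical way. Choose a word $u$ of image $e$, and let
\[
z\defined u^{k+1}\qquad\text{and}\qquad E\defined1-(1-z)^{k+1}.
\]
As $u-1$ divides $1-z$, Equation~\eqref{eq:idem} gives $zE\equiv Ez\equiv z$. Moreover $E$ is a linear combination of positive powers of $z$, with coefficients summing to $1$. Hence $E^2\equiv E$, and $v-E\in J$ for every word $v$ of image $e$.

By Lemma~\ref{lem:nilpotent}, the set $\Gamma\defined E+EJE$ is a multiplicative group with identity $E$: for $j\in EJE$, the inverse of $E+j$ is $E+\sum_{i=1}^k(-j)^i$. Its powers are given by
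\begin{equation}\label{eq:powers}
g^n\equiv E+\sum_{i=1}^k\binom{n}{i}(g-E)^i\qquad\text{for }g\in\Gamma\text{ and }n\ge1.
\end{equation}
The group $\Gamma$ contains $z$. For every word $v$ of image $e$, it also contains the word
\[
\wh{v}\defined zvz,
\]
since $\wh{v}\equiv E\wh{v}E$ and $\wh{v}-E\in J$. The next lemma makes $z$ appear in words where it need not be a factor.

\begin{lemma}\label{lem:sandwich}
If $x$ is a product of $k+1$ words of image $e$, then $x\equiv xz\,\wh{x}^{\,-1}\,zx$.
\end{lemma}

\begin{proof}
Let $x=x_0\cdots x_k$ be this product and let $j_i\defined x_i-x_i\cdots x_kz\in J$. We have $x_0\cdots x_i\equiv x_0\cdots x_{i-1}j_i+xz$. Applying this identity for $i=k,\dots,0$ yields
\[
x\equiv j_0\cdots j_k+xzs,\qquad\text{where }s\defined\sum_{i=0}^kj_{i+1}\cdots j_k.
\]
So $x\equiv xzs$ by Lemma~\ref{lem:nilpotent}. Thus $zx\equiv\wh{x}s$, and $xz\,\wh{x}^{\,-1}zx\equiv xzEs\equiv xzs\equiv x$.
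\end{proof}

\subsection{Repetitiveness gives commutativity}
\label{ssec:abelian}

We keep $e$, $z$, $E$ and $\Gamma$ as above. Definition~\ref{def:rep} is used only once, in the next lemma. Inside $\Gamma$ it becomes a polynomial identity, so that its thresholds can be dropped and $\omega$ can be set to $1$.

\begin{lemma}\label{lem:identity}
Assume that $f$ is $2$-repetitive. Let $\alpha_0,u_1,\alpha_1,u_2,\alpha_2$ be words such that the map $V:(s,t)\mapsto\alpha_0u_1^s\alpha_1u_2^t\alpha_2$ is polynomial on $\Nat^2$ and takes its values in $\Gamma$. Then
\[
V(X)V(Y)\equiv V(X+Y)V(0)\qquad\text{for all }X,Y\in\Nat^2.
\]
\end{lemma}

\begin{proof}
Let $\omega\ge2$ be a multiple of $\eta$ and let $w\defined V(\omega,\omega)$. Definition~\ref{def:rep} holds for all $\alpha$ and $\beta$, hence for $X,Y,Z\in\{3\omega,4\omega,\dots\}^2$ we have
\[
w^{2\omega-1}\,V(X)\,w^{\omega-1}\,V(Y+Z)\,w^\omega\equiv w^{2\omega-1}\,V(X+Y)\,w^{\omega-1}\,V(Z)\,w^\omega.
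\]
Both sides are polynomial in $(X,Y,Z)$, so this holds for all $X,Y,Z\in\Nat^2$. Take $Z=0$ and cancel the outer powers of $w$ in $\Gamma$. By~\eqref{eq:powers}, we obtain
\[
V(X)\,S(\omega)\,V(Y)\equiv V(X+Y)\,S(\omega)\,V(0),
\]
where $S(\omega)\defined E+\sum_{i=1}^k\binom{\omega-1}{i}(V(\omega,\omega)-E)^i$. For fixed $X$ and $Y$, both sides are polynomial in $\omega$, and they agree for infinitely many values of $\omega$. So they agree for $\omega=1$, where $S(1)\equiv E$.
\end{proof}

Let $G$ be the subgroup of $\Gamma$ generated by the $\wh{v}$ such that $\mu(v)=e$.

\begin{lemma}\label{lem:abelian}
Assume that $f$ is $2$-repetitive. Then $G$ is abelian. Furthermore, for every pattern $W:\Nat^d\to A^*$ of image $e$, there are $g_0,\dots,g_d\in G$ such that
\[
zW(X)z\equiv g_0\,g_1^{X_1}\cdots g_d^{X_d}\qquad\text{for all }X\in\Nat^d.
\]
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:identity}, the right-hand side is symmetric in $X$ and $Y$, so the values of $V$ commute. Given words $x,y$ of image $e$, take $V(s,t)\defined\wh{x}^{\,s}z\,\wh{y}^{\,t}$. This map has its values in $\Gamma$, and it is polynomial on $\Nat^2$ by~\eqref{eq:powers} and $Ez\equiv zE\equiv z$. Hence $z$, $\wh{x}z$ and $z\wh{y}$ generate an abelian subgroup of $\Gamma$. This subgroup contains $\wh{x}$ and $\wh{y}$, so $G$ is abelian.

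Now let $U(X)\defined zW(X)z\in G$, and let $\delta_1,\dots,\delta_d$ be the unit vectors of $\Nat^d$. For $X\in\Nat^d$ and $i\le j$, Lemma~\ref{lem:identity} applies to $V(s,t)\defined U(X+s\delta_i+t\delta_j)$ (when $i=j$, the two iterated factors are adjacent). At $(1,0)$ and $(0,1)$, it gives
\[
U(X+\delta_i)\,U(X+\delta_j)\equiv U(X+\delta_i+\delta_j)\,U(X).
\]
Since $G$ is abelian, this says for all $i,j$ that $U(X+\delta_i)U(X)^{-1}$ is unchanged when $X_j$ is incremented. This ratio is therefore a constant $g_i$, and we let $g_0\defined U(0)$.
\end{proof}

\subsection{Induction along factorization forests}
\label{ssec:forests}

\begin{definition}[Summary]
A regular tuple $\Phi$ is a \emph{summary} of a language $L$ if, for all $w,w'\in L$, the equality $\Phi(w)=\Phi(w')$ implies $w\equiv w'$.
\end{definition}

\begin{lemma}\label{lem:closure}
Assume that $f$ is $2$-repetitive. Given regular languages $L,L'\subseteq A^+$ with summaries, one can build summaries of $L\cup L'$ and of $LL'$. If all the words of $L$ have the same idempotent image $e$, one can also build a summary of $L^+$.
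\end{lemma}

\begin{proof}
Let $\Phi_L$ and $\Phi_{L'}$ be the summaries. For $L\cup L'$, take $(\ind{L},\Phi_L,\Phi_{L'})$. For $w\in LL'$, write $w=vv'$ with $v\in L$, $v'\in L'$ and $v$ shortest, and take $(\Phi_L(v),\Phi_{L'}(v'))$. This tuple is regular by~(R2). Here and below, tuples are set to $0$ outside of the language considered.

We turn to $L^+$. Let $K\defined L^{k+1}$ and $B\defined L\cup\dots\cup L^{k+1}$. Since $L^+=B\cup BK^+$, it suffices to find a summary of $K^+$. By the first two cases, $H\defined K\cup KK$ has a summary $\Phi$. Apply Lemma~\ref{lem:cycles} to $(\Phi,\ind{H})$, and let $\Theta:A^*\to\Nat^D$ be the regular tuple which lists all the $\ind{C_t}$ and all the $\ind{C_t}\cdot\Psi_t$.

If $v\in H\cap C_t$, then $W_t(\Psi_t(v))$ belongs to $H$ and has the same value as $v$ under $\Phi$. Hence $W_t$ has image $e$ and $v\equiv W_t(\Psi_t(v))$. By Lemma~\ref{lem:abelian}, $\wh{v}$ is a product of elements of $G$ which only depend on $t$, with exponents $1$ and $\Psi_t(v)$. As $G$ is abelian, we get a monoid morphism $\theta:(\Nat^D,+)\to G$ such that
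\[
\wh{v}\equiv\theta(\Theta(v))\qquad\text{for all }v\in H.
\]

For $w\in K^+$, let $w=w_1\cdots w_n$ be the factorization into words of $K$ whose set of cut positions is lexicographically least. It is MSO-definable. Apply Lemma~\ref{lem:sandwich} to each $w_i$, and then reorder the factors which lie in $G$:
\begin{align*}
w&\equiv w_1z\cdot\wh{w_1}^{-1}\cdot\wh{w_1w_2}\cdot\wh{w_2}^{-1}\cdots\wh{w_{n-1}w_n}\cdot\wh{w_n}^{-1}\cdot zw_n\\
&\equiv w_1z\cdot\theta\Big(\sum_{i=1}^{n-1}\Theta(w_iw_{i+1})\Big)\cdot\theta\Big(\sum_{i=1}^{n}\Theta(w_i)\Big)^{-1}\cdot zw_n.
\end{align*}
So the value of $w$ in $R$ only depends on
\[
\Big(\Phi(w_1),\ \Phi(w_n),\ \sum_{i=1}^{n-1}\Theta(w_iw_{i+1}),\ \sum_{i=1}^{n}\Theta(w_i)\Big).
\]
This tuple is regular by~(R2), once its third entry is split according to the parity of $i$. It is a summary of $K^+$.
\end{proof}

These three operations are enough to reach all nonempty words. For $m\in M$, define regular languages $F_h(m)\subseteq\mu^{-1}(m)$ by $F_0(m)\defined A\cap\mu^{-1}(m)$ and
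\[
F_{h+1}(m)\defined F_h(m)\ \cup\bigcup_{m'm''=m}F_h(m')F_h(m'')\ \cup\ F_h(m)^+,
\]
where the last term is present only if $m$ is idempotent. Thus $F_h(m)$ consists of the words of image $m$ which have a factorization forest of height at most $h$.

\begin{theorem}[Simon~\cite{Sim90}]\label{theo:simon}
For every morphism $\mu:A^*\to M$ into a finite monoid, $A^+=\bigcup_{m\in M}F_{9|M|}(m)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:tuple}]
The tuple $(\ind{\{a\}})_{a\in A}$ is a summary of each $F_0(m)$. If $f$ is $2$-repetitive, Lemma~\ref{lem:closure} yields summaries of the $F_h(m)$ by induction on $h$, and then a summary of $A^+$ by Theorem~\ref{theo:simon}. Adding the component $\ind{\{\varepsilon\}}$ gives a summary of $A^*$. It determines $f$, since $w\equiv w'$ implies $f(w)=f(w')$.

Finally, all these tuples are built from $\mu$ and $k$ alone. Repetitiveness and the objects $R$, $G$ and $\theta$ only serve to prove that they are summaries. The construction can therefore be run whether or not $f$ is $2$-repetitive.
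\end{proof}

\section{Outlook}

The proof separates two issues which are intertwined in~\cite{Dou22}: which information about the input the function needs, and how to compute the function from this information without subtracting. The second one is confined to Lemma~\ref{lem:positive}. We made no attempt to keep the tuple of Proposition~\ref{prop:tuple} small, and its size grows quickly with the height of the forests. A natural question is whether the identities of Lemma~\ref{lem:identity} can be checked directly on a minimal weighted automaton, so as to obtain an efficient decision procedure.

\end{document}
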